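\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sc}{\operatorname{Scal}}
\newcommand{\Ahat}{\widehat A}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\tW}{\widetilde W}

\title[Nonexistence of uniformly positive scalar curvature]
{A short proof of the nonexistence of complete metrics with uniformly
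positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chow's theorem that infinite relative $K$-area,
or a condition on relative classes of degree two, along compact sets
tending to infinity obstructs complete metrics of uniformly positive
scalar curvature on an oriented even-dimensional manifold with spin
universal cover. The proof takes place on the universal cover of a closed
manifold. In place of one equivariant Callias potential we use a compact
family of potentials and average over it. No boundary value problem,
deformation of heat operators, or Bass--Serre theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

Conjecture~6a of Gromov's lectures \cite[\S4.7]{GromovFourLectures} says
that infinite relative $K$-area, and certain relative cohomology classes,
obstruct uniformly positive scalar curvature when they occur arbitrarily
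far out in a manifold. The conjecture was recently settled by Chow
\cite{Chow}. This note gives a simpler proof of his theorem under the same
hypotheses.

Throughout, $X$ is a connected oriented manifold of dimension $n=2k\geq2$,
and $X^\circ$ is the complement of a compact subset of $X$. We are given a
sequence of compact sets $X_i^\circ\subset X^\circ$ such that each compact
subset of $X$ is disjoint from $X_i^\circ$ for all large $i$. Universal
covers of disconnected manifolds are formed componentwise, and
$p^\circ:\widetilde X^\circ\to X^\circ$ is that of $X^\circ$.

\begin{theorem}[Chow]\label{thm:main}
Let $X$ have spin universal cover. Under either of the following
conditions, every complete metric on $X$ has $\inf\Sc\leq0$.
\begin{enumerate}[leftmargin=2.8em]
\item[\textup{(K)}]
For each $i$, the $K$-area of $X^\circ$ relative to
$X^\circ\setminus X_i^\circ$ is infinite.
\item[\textup{(H)}]
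For each $i$, some $h_i\in H^2(X^\circ,X^\circ\setminus X_i^\circ;\mathbb R)$
satisfies $h_i^k\neq0$ and
\[
 (p^\circ)^*h_i=0\quad\text{in }
 H^2\bigl(\widetilde X^\circ,
 \widetilde X^\circ\setminus(p^\circ)^{-1}(X_i^\circ);\mathbb R\bigr).
\]
\end{enumerate}
\end{theorem}

The method of comparing two Dirac operators which agree off a compact set
is due to Gromov--Lawson \cite{GromovLawson}. Potentials coupling two such
operators, and distance estimates obtained from potentials, appear in the
work of Zhang \cite{Zhang}, Zeidler \cite{Zeidler}, Cecchini
\cite{Cecchini}, and Cecchini--Zeidler \cite{CZCallias,CZComparison}.
Computing the relative index on a double is also standard; see
\cite{Cecchini}. Gromov introduced $K$-area in \cite{GromovKarea}. In
\cite{GromovKahler} he twisted by line bundles of small curvature which
exist only on a covering, using a variant of Atiyah's $L^2$-index theorem
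\cite{Atiyah}; for applications to scalar curvature see
\cite[\S10]{GromovMetric}. Both \cite{Chow} and this note build on these
ideas.

The main difficulty is one of equivariance. Either hypothesis yields two
bundles of small curvature on a covering, which are isomorphic outside the
preimage of a compact set. The potential is built from such an exterior
isomorphism. To take traces over a fundamental domain, one wants the
potential to commute with lifts of the deck transformations. Under~(H) no
exterior isomorphism need have this property (see
Remark~\ref{rem:phases}). Chow restores it by constructing two new
coverings from a graph of groups. He then studies a boundary value problem
on these coverings, whose boundaries are in general noncompact, and shows
that a heat supertrace is unchanged by deformations of the potential and
of the metric.

Our proof differs in three ways. First, we use all exterior isomorphisms
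at once. They form a compact space with a canonical probability measure,
and the deck transformations preserve this measure even when they fix no
point. Second, we do not deform any operator. We compress the inverse of
the Callias operator to a low spectral subspace of the unperturbed Dirac
operator, and this pairs the two chiral halves of that subspace directly.
Third, we double at the outset, so that no boundary occurs.

The averaging identity we need is the trace property of covariant random
operators (see \cite{LPV}), also known as the mass transport principle
\cite{BLPS}. The compression is a form of the Feshbach--Schur reduction.
Both are proved below in a few lines. The only results on Dirac operators
that we quote are essential self-adjointness, the Lichnerowicz formula, and
the local index theorem. The topological preparations,
Lemmas~\ref{lem:K} and~\ref{lem:H}, are condensed versions of the arguments
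in \cite[Lemmas~3.1 and~4.1]{Chow}. The first goes back to
\cite{GromovKarea} and \cite{BaerHanke}. We include their proofs.

The vanishing theorem common to both cases is proved in
Section~\ref{sec:vanishing}. It is applied to~(K) in Section~\ref{sec:K}
and to~(H) in Section~\ref{sec:H}. Appendix~\ref{app:double} describes the
double.

\textit{Disclosure of AI use.} This note was written by the AI model Claude.

\section{A vanishing theorem on covers of closed manifolds}
\label{sec:vanishing}

A \emph{bundle} will mean a Hermitian vector bundle of finite rank with a
unitary connection. An \emph{isomorphism} of bundles is unitary and
parallel. We write $\|R^E\|$ for the supremum of the operator norms of the
curvature $R^E(v,w)$ over unit vectors $v,w$. The symbols $\Ahat$ and
$\ch(E)=\tr\exp(\sqrt{-1}R^E/2\pi)$ denote Chern--Weil forms.

\subsection{Setup and statement}

\begin{setup}\label{setup}
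Let $W$ be a closed oriented Riemannian manifold of even dimension $n$,
with universal cover $p:\tW\to W$. Let $C\subset W$ be compact, and let
$E_0,E_1$ be bundles on $\tW$. Over each component of $W$ we require:
\begin{enumerate}[label=\textup{(S\arabic*)},leftmargin=3.4em]
\item\label{S:spin} $\tW$ is spin.
\item\label{S:periodic} $\gamma^*E_a\cong E_a$ for $a=0,1$ and every deck
transformation $\gamma$.
\item\label{S:exterior} $E_0\cong E_1$ over the open set
$O=p^{-1}(W\setminus C)$.
\end{enumerate}
\end{setup}

No compatibility between these isomorphisms is assumed. By
\ref{S:periodic}, the forms $\ch(E_a)$ are deck invariant, and we regard
them as forms on $W$.

\begin{theorem}\label{thm:vanishing}
In Setup~\ref{setup}, let $\Sc\geq12$ on $\{\dist(\cdot,C)\leq2\}$, and let
$\|R^{E_a}\|\leq n^{-2}$ for $a=0,1$. Then
\[
 \int_W\Ahat(TW)\bigl(\ch(E_1)-\ch(E_0)\bigr)=0.
\]
\end{theorem}

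It suffices to treat connected $W$. Let $\Gamma$ be the deck group, and let
$S$ be the spinor bundle of $\tW$, with Clifford multiplication $c$ and
chirality operator $\varepsilon_S$. Put
\[
 \cS=S\otimes(E_1\oplus E_0),\qquad
 \varepsilon=\varepsilon_S\otimes\begin{pmatrix}1&0\\0&-1\end{pmatrix},
 \qquad \Pi^\pm=\frac{1\pm\varepsilon}2,\qquad \cH=L^2(\tW,\cS).
\]
An operator is \emph{odd} if it anticommutes with $\varepsilon$. The twisted
Dirac operator $D$ of $\cS$ is odd. The manifold $\tW$ is complete. Both
$\tW$ and $\cS$ have bounded geometry, by compactness of $W$ and
\ref{S:periodic}. Hence the following classical facts apply.
\begin{enumerate}[label=\textup{(D\arabic*)},leftmargin=3.4em]
\item\label{D:sa}
$D$ is essentially self-adjoint on $C_c^\infty(\tW,\cS)$
\cite[Theorem~II.5.7]{LM}. We keep the letter $D$ for its closure.
\item\label{D:Lich}
$D^2=\nabla^*\nabla+\Sc/4+\cR$, where
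$\cR=\sum_{i<j}c(e_i)c(e_j)\otimes R^{E_1\oplus E_0}(e_i,e_j)$ in an
orthonormal frame \cite[Theorem~II.8.17]{LM}. Our curvature bound gives
$\|\cR\|\leq1$.
\item\label{D:index}
For $t>0$ the operator $e^{-tD^2}$ has a smooth kernel $k_t$. As $t\to0$,
the form $\tr(\varepsilon k_t(x,x))\,dx$ converges, uniformly on compact
sets, to the degree $n$ part of $\Ahat(T\tW)(\ch(E_1)-\ch(E_0))$. This is
the local index theorem \cite[Theorems~4.1 and~4.2]{BGV}; for the heat
expansion in bounded geometry see \cite[Proposition~2.11]{Roe}.
\end{enumerate}

We will show that the spectrum of $|D|$ has the same distribution per
fundamental domain in the two chiralities. The theorem then follows from
\ref{D:index}.

\subsection{Averaging over the exterior isomorphisms}

The spin structure of the simply connected manifold $\tW$ is unique, so
every $\gamma\in\Gamma$ lifts to it. By \ref{S:periodic}, $\gamma$ also lifts
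to unitary connection-preserving maps $t^a_\gamma:E_a\to E_a$. Choose all
these lifts arbitrarily. Together they define a unitary operator
$T_\gamma$ on $\cH$ which commutes with $D$ and $\varepsilon$. We never need
$\gamma\mapsto T_\gamma$ to be multiplicative.

Let $\Omega$ be the set of all isomorphisms $u:E_0|_O\to E_1|_O$, with the
topology of pointwise convergence. Each $\gamma$ gives a homeomorphism
\[
 \theta_\gamma:\Omega\to\Omega,\qquad
 \theta_\gamma(u)=t^1_\gamma\,u\,(t^0_\gamma)^{-1}.
\]

\begin{lemma}\label{lem:Haar}
The space $\Omega$ is compact and metrizable. It carries a Borel probability
measure $du$ which is preserved by every $\theta_\gamma$.
\end{lemma}

\begin{proof}
Let $G$ be the group of automorphisms of $E_0|_O$. On a component of $O$,
an automorphism is determined by its value at one point, and this value can
be any unitary map commuting with the holonomy of that component. So $G$ is
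a countable product of closed subgroups of unitary groups, and is compact
and metrizable. By \ref{S:exterior}, $\Omega$ is nonempty, and composition
with any one of its elements identifies $G$ with $\Omega$. Existence and
uniqueness of Haar measure show that $\Omega$ has exactly one Borel
probability measure $du$ invariant under the maps $u\mapsto ug$, $g\in G$.
Now
\[
 \theta_\gamma(ug)=\theta_\gamma(u)\cdot t^0_\gamma g(t^0_\gamma)^{-1},
\]
and conjugation by $t^0_\gamma$ is an automorphism of $G$. The image of $du$
under $\theta_\gamma$ is therefore again $G$-invariant, so it equals $du$.
\end{proof}

For line bundles, $du$ simply chooses an independent uniform phase on each
component of~$O$.

Call a family $(Y_u)_{u\in\Omega}$ of bounded operators on $\cH$
\emph{covariant} if $u\mapsto Y_uv$ is Borel measurable for each $v\in\cH$
and
\[
 T_\gamma Y_uT_\gamma^{-1}=Y_{\theta_\gamma(u)}
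 \qquad(\gamma\in\Gamma,\ u\in\Omega).
\]
Fix a relatively compact Borel set $F$ whose translates partition $\tW$.
We write $1_F$ for the projection onto sections supported in $F$, and
$\|\cdot\|_2\in[0,\infty]$ for the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:transport}
Every covariant family satisfies
\[
 \int_\Omega\|1_FY_u\|_2^2\,du=\int_\Omega\|Y_u1_F\|_2^2\,du.
\]
\end{lemma}

\begin{proof}
Conjugation by $T_\gamma$ gives
$\|1_FY_u1_{\gamma^{-1}F}\|_2^2=\|1_{\gamma F}Y_{\theta_\gamma(u)}1_F\|_2^2$.
Integrate over $\Omega$, remove $\theta_\gamma$ by Lemma~\ref{lem:Haar}, and
sum over $\gamma$. All terms are nonnegative, so the sum and the integral
can be interchanged.
\end{proof}

\subsection{Spectral measures on a fundamental domain}

For a Borel set $I\subset[0,\infty)$, let $P_I$ be the corresponding spectral
projection of $|D|$. It commutes with $\varepsilon$ and with every
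$T_\gamma$. Define
\[
 \mu^\pm(I)=\|P_I\Pi^\pm1_F\|_2^2.
\]
Thus $\mu^\pm$ is the sum of the spectral measures of the vectors
$\Pi^\pm1_Fv_j$, where $(v_j)$ is an orthonormal basis of $\cH$. By the
spectral theorem and the semigroup law,
\begin{equation}\label{eq:Laplace}
 \int_{[0,\infty)}e^{-t\lambda^2}\,d\mu^\pm(\lambda)
 =\|e^{-tD^2/2}\Pi^\pm1_F\|_2^2
 =\int_F\tr\bigl(\Pi^\pm k_t(x,x)\bigr)\,dx<\infty.
\end{equation}
In particular, the measures $\mu^\pm$ are finite on bounded sets.

\begin{lemma}\label{lem:pairing}
Suppose there is a covariant family of odd self-adjoint operators $Y_u$
with $\|Y_u\|\leq1$ and $\ker Y_u=\ker P_I$. Then $\mu^+(I)=\mu^-(I)$.
\end{lemma}

\begin{proof}
Put $J_u=\sgn(Y_u)$, where $\sgn(0)=0$. This operator is odd and
self-adjoint, and $J_u^2=P_I$. On $[-1,1]$ the function $\sgn$ is a
pointwise limit of uniformly bounded polynomials $q_j$. Hence
$q_j(Y_u)\to J_u$ strongly, and the family $(J_u)$ is covariant. We have
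\[
 \|J_u\Pi^+1_F\|_2^2=\mu^+(I),\qquad
 \|1_FJ_u\Pi^+\|_2^2=\|\Pi^+J_u1_F\|_2^2=\|J_u\Pi^-1_F\|_2^2=\mu^-(I).
\]
Now apply Lemma~\ref{lem:transport} to the family $(J_u\Pi^+)$.
\end{proof}

\subsection{The long-neck estimate}

We use the usual tangent potential; compare \cite{CZComparison} and
\cite[\S2.5]{Chow}. Fix $m>0$ with $m^2+\Sc/4\geq2$ on all of $W$, and set
\[
 \psi=\tan\Bigl(\min\bigl\{\max\{\dist(\cdot,C)-\tfrac14,\,0\},\
 \arctan m\bigr\}\Bigr).
\]
(If $C$ is empty, then $\psi=m$.) This Lipschitz function vanishes near $C$,
takes values in $[0,m]$, and satisfies $|d\psi|\leq1+\psi^2$ almost
everywhere. Since $\frac14+\frac\pi2<2$, it equals $m$ on the open set
$\{\dist(\cdot,C)>2\}$. Off this set we have $\Sc\geq12$. In both regions,
therefore,
\begin{equation}\label{eq:psi}
 \frac{\Sc}4-1+\psi^2-|d\psi|\geq1\qquad\text{almost everywhere.}
\end{equation}
Lift $\psi$ to $\tW$. For $u\in\Omega$, define
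\[
 \Sigma_u=\varepsilon_S\otimes\begin{pmatrix}0&u\\u^{-1}&0\end{pmatrix}
 \quad\text{over }O,\qquad
 V_u=\psi\Sigma_u,\qquad B_u=D+V_u,
\]
where $V_u$ is extended by zero to $\tW$. The operator $V_u$ is odd and
self-adjoint, and $\|V_u\|\leq m$. By \ref{D:sa}, $B_u$ is self-adjoint on
the domain of $D$ and has $C_c^\infty(\tW,\cS)$ as a core.

\begin{proposition}\label{prop:gap}
Each $B_u$ is invertible. The inverses form a covariant family of odd
self-adjoint operators of norm at most $1$.
\end{proposition}

\begin{proof}
Over $O$, the map $\Sigma_u$ is a parallel unitary involution which
anticommutes with Clifford multiplication. Hence $V_u^2=\psi^2$ and
$DV_u+V_uD=c(d\psi)\Sigma_u$. For $v\in C_c^\infty(\tW,\cS)$ the section
$V_uv$ is Lipschitz with compact support, so we may integrate by parts.
With \ref{D:Lich} and \eqref{eq:psi} this gives
\[
 \|B_uv\|^2\geq\|Dv\|^2+\int_{\tW}\bigl(\psi^2-|d\psi|\bigr)|v|^2
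 \geq\int_{\tW}\Bigl(\frac{\Sc}4-1+\psi^2-|d\psi|\Bigr)|v|^2\geq\|v\|^2.
\]
The inequality $\|B_uv\|\geq\|v\|$ extends from the core to the domain. So
the odd self-adjoint operator $B_u$ has an odd self-adjoint inverse of norm
at most $1$.

By the definition of $\theta_\gamma$ we have
$T_\gamma V_uT_\gamma^{-1}=V_{\theta_\gamma(u)}$, and the same identity
follows for $B_u^{-1}$. Dominated convergence shows that $u\mapsto V_u$ is
strongly continuous. So is $u\mapsto B_u^{-1}$, because
$B_{u'}^{-1}-B_u^{-1}=B_{u'}^{-1}(V_u-V_{u'})B_u^{-1}$.
\end{proof}

\subsection{Proof of the vanishing theorem}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
For a Borel set $I\subset(0,\infty)$, Lemma~\ref{lem:pairing} applies to the
constant family $\sgn(D)P_I$. So $\mu^+$ and $\mu^-$ agree on $(0,\infty)$.

To include the point $0$, put
\[
 P=P_{[0,2m]},\qquad Y_u=PB_u^{-1}P.
\]
By Proposition~\ref{prop:gap}, this is a covariant family of odd
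self-adjoint operators of norm at most~$1$. We claim that
$\ker Y_u=\ker P$, that is, that $Y_u$ is injective on the range of $P$.
Suppose that $w=Pw$ and $Y_uw=0$, and let $v=B_u^{-1}w$. Then $Pv=0$, so
$PDv=0$ and $\|Dv\|\geq2m\|v\|$. Applying $1-P$ to the equation
$Dv+V_uv=w$ gives $Dv=-(1-P)V_uv$. Thus
\[
 2m\|v\|\leq\|Dv\|\leq m\|v\|.
\]
Hence $v=0$ and $w=0$, which proves the claim.

Lemma~\ref{lem:pairing} now gives $\mu^+([0,2m])=\mu^-([0,2m])$. These
numbers are finite, and the two measures agree on $(0,2m]$, so
$\mu^+(\{0\})=\mu^-(\{0\})$. Therefore $\mu^+=\mu^-$, and \eqref{eq:Laplace}
yields
\[
 \int_F\tr\bigl(\varepsilon k_t(x,x)\bigr)\,dx=0\qquad\text{for all }t>0.
\]
Letting $t\to0$ and using \ref{D:index} completes the proof.
\end{proof}

\section{Proof in the relative $K$-area case}\label{sec:K}

We recall the meaning of~(K) from \cite[\S4.7, Theorem~5a]{GromovFourLectures},
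in the form used in \cite[\S3]{Chow}. Fix a metric on $X$ and an index $i$.
For each $\delta>0$ there are bundles $A_0,A_1$ on $X^\circ$ with
$\|R^{A_a}\|\leq\delta$, flat and isomorphic over
$X^\circ\setminus X_i^\circ$, such that $A_1-A_0$ has a nonzero relative
Chern number. The relative Chern numbers are the integrals of the monomials
of degree $n$ in the components of the quotient of the total Chern forms of
$A_1$ and $A_0$. The condition does not depend on the metric, since the
curvatures are supported in the compact set $X_i^\circ$. Requiring the
parallel isomorphism to be unitary is no restriction, by polar
decomposition.

\begin{lemma}\label{lem:K}
Assume \textup{(K)}. For every metric on $X$ and every $i$, there are
bundles $A_0',A_1'$ on $X^\circ$, isomorphic over
$X^\circ\setminus X_i^\circ$, such that
\[
 \|R^{A'_a}\|\leq n^{-2}\quad(a=0,1),\qquad
 \int_{X^\circ}\Ahat(TX)\bigl(\ch(A'_1)-\ch(A'_0)\bigr)\neq0.
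\]
\end{lemma}

\begin{proof}
Take $A_0,A_1$ as above with $\delta=(kn)^{-2}$. For $1\leq q\leq k$, let
$\xi_q$ be the part of degree $2q$ of $\ch(A_1)-\ch(A_0)$. It is supported in
$X_i^\circ$. The quotient of the total Chern forms equals
$\exp\sum_q(-1)^{q-1}(q-1)!\,\xi_q$. Hence there are positive integers
$j_1,\dots,j_b$ with sum $k$ such that $\xi_{j_1}\cdots\xi_{j_b}$ has nonzero
integral over some component of $X^\circ$.

Condition~(K) forces all the escaping sets to be nonempty, so $X$ is
noncompact. As $X$ is connected, no component of $X^\circ$ is compact. The
chosen component thus meets $X^\circ\setminus X_i^\circ$, and $A_0,A_1$ have
the same rank $N$ on it. On the other components, replace both by the
trivial bundle of rank $N$.

Consider the polynomial
\[
 Q(s_1,\dots,s_b)=\int_{X^\circ}\Ahat(TX)
 \prod_{\ell=1}^b\Bigl(\sum_{q=1}^ks_\ell^q\,\xi_q\Bigr).
\]
Its coefficient of $s_1^{j_1}\cdots s_b^{j_b}$ is
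$\int\xi_{j_1}\cdots\xi_{j_b}\neq0$. So $Q/(s_1\cdots s_b)$ is a nonzero
polynomial of degree less than $k$ in each variable, and we can fix
$s\in\{1,\dots,k\}^b$ with $Q(s)\neq0$. Put $d=\sum s_\ell\leq k^2$, and
define a function on $U(N)\times U(N)$ by
\[
 \chi(g_1,g_0)=\prod_{\ell=1}^b\bigl(\tr g_1^{s_\ell}-\tr g_0^{s_\ell}\bigr).
\]
By Newton's identities, $\tr g^j$ is an integer combination of characters of
tensor products of exterior powers of $\mathbb C^N$ of total degree $j$.
Hence $\chi=\tr\rho_1-\tr\rho_0$, where each $\rho_a$ is a direct sum of
subrepresentations of $(\mathbb C^N\oplus\mathbb C^N)^{\otimes d}$.

Let $A'_a$ be the bundle associated with the pair $(A_1,A_0)$ through
$\rho_a$. It is a direct sum of parallel subbundles of
$(A_1\oplus A_0)^{\otimes d}$, so $\|R^{A'_a}\|\leq k^2\delta=n^{-2}$. Over
$X^\circ\setminus X_i^\circ$, the structure group and the connection reduce to
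the diagonal copy of $U(N)$. Since $\chi(g,g)=0$, the restrictions of
$\rho_0$ and $\rho_1$ to the diagonal are unitarily equivalent. So
$A'_0\cong A'_1$ over that set. Finally, substituting the curvature into the
identity $\tr\exp(d\rho_a(Z))=\tr\rho_a(\exp Z)$ of power series on the Lie
algebra gives
\[
 \ch(A'_1)-\ch(A'_0)=\prod_{\ell=1}^b\Bigl(\sum_{q=1}^ks_\ell^q\,\xi_q\Bigr).
\]
The integral in the statement is therefore $Q(s)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} under \textup{(K)}]
Suppose that $X$ has a complete metric with $\inf\Sc>0$, and rescale it so
that $\Sc\geq12$. Take $i$ from Lemma~\ref{lem:double}, and let
$r:W\to X^\circ$ and $C_\pm$ be the data it provides for $C=X_i^\circ$. Take
$A'_0,A'_1$ from Lemma~\ref{lem:K}.

Glue $r^*A'_1|_{W\setminus C_-}$ to $r^*A'_0|_{W\setminus C_+}$, using the
given isomorphism on the overlap $W\setminus r^{-1}(C)$. Let $E_1$ be the
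pullback to $\tW$ of the resulting bundle, and let $E_0$ be the pullback of
$r^*A'_0$. Then Setup~\ref{setup} holds for the compact set $C_+$, with
\ref{S:periodic} automatic for pullbacks. Since $|dr|\leq1$, we have
$\|R^{E_a}\|\leq n^{-2}$. The form $\ch(E_1)-\ch(E_0)$ is supported in $C_+$,
near which $r$ is an orientation-preserving isometry. So
Theorem~\ref{thm:vanishing} gives
\[
 0=\int_W\Ahat(TW)\bigl(\ch(E_1)-\ch(E_0)\bigr)
 =\int_{X^\circ}\Ahat(TX)\bigl(\ch(A'_1)-\ch(A'_0)\bigr).
\]
This contradicts Lemma~\ref{lem:K}.
\end{proof}

\section{Proof in the relative cohomology case}\label{sec:H}

We first represent the relative class by forms. As $X_i^\circ$ may be
disconnected, we must also single out a piece of it on which the top power
has nonzero integral.

\begin{lemma}\label{lem:H}
Assume \textup{(H)}, and fix $i$ and an open set $N$ with
$X_i^\circ\subset N\subset X^\circ$. There are a compact set $C\subset N$, a
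real two-form $\omega$ on $X^\circ$ supported in $C$, and a real one-form
$\alpha$ on $\widetilde X^\circ$ supported in $(p^\circ)^{-1}(C)$, such that
\[
 d\alpha=(p^\circ)^*\omega,\qquad\int_{X^\circ}\omega^k\neq0.
\]
\end{lemma}

\begin{proof}
Write $K=X_i^\circ$, and omit $(p^\circ)^*$ from the notation. Since
$h_i^k\neq0$, there is a smooth singular $n$-chain $z$ in $X^\circ$, with
boundary in $X^\circ\setminus K$, such that $\langle h_i^k,z\rangle\neq0$.
Shrink $N$ so that it misses $\partial z$. Choose $\phi\in C_c^\infty(N)$
equal to $1$ near $K$.

In the relative de Rham complex \cite[\S6]{BottTu}, $h_i$ is represented by
a pair $(\xi,\eta)$. Here $\xi$ is a closed two-form on $X^\circ$, and $\eta$
is a primitive of $\xi$ on $X^\circ\setminus K$. The vanishing of the pullback
of $h_i$ means that
\[
 \xi=d\beta,\qquad\eta=\beta-d\nu
\]
for a one-form $\beta$ on $\widetilde X^\circ$ and a function $\nu$ on the
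preimage of $X^\circ\setminus K$. Set
\[
 \omega'=\xi-d\bigl((1-\phi)\eta\bigr),\qquad
 \alpha'=\beta-(1-\phi)\eta-d\bigl((1-\phi)\nu\bigr).
\]
These forms are smooth on $X^\circ$ and $\widetilde X^\circ$, respectively,
and $d\alpha'=\omega'$. They vanish over $X^\circ\setminus\supp\phi$.

The pair $(\xi,\eta)$ is cohomologous to $(\omega',\phi\eta)$. Relative to the
smaller open set $X^\circ\setminus\supp\phi$, the class $h_i$ is therefore
represented by $(\omega',0)$, and $h_i^k$ by $((\omega')^k,0)$. This open set
contains $\partial z$, so
\[
 \int_z(\omega')^k=\langle h_i^k,z\rangle\neq0.
\]
By Stokes' theorem, $(\omega')^k$ has no primitive with compact support in
$N$. On a connected oriented manifold, a compactly supported form of top
degree with integral zero does have a compactly supported primitive
\cite[Corollary~5.8]{BottTu}. Only finitely many components of $N$ meet
$\supp\phi$, so $\int_{N'}(\omega')^k\neq0$ for some component $N'$. Let
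$C=N'\cap\supp\phi$, which is compact. Let $\omega,\alpha$ equal
$\omega',\alpha'$ over $N'$ and zero elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} under \textup{(H)}]
As before, suppose that $X$ has a complete metric with $\Sc\geq12$, and take
$i$ from Lemma~\ref{lem:double}. Apply Lemma~\ref{lem:H} with
$N=\{\dist(\cdot,X_i^\circ)<1\}$. Let $r:W\to X^\circ$ and $C_\pm$ be the data
of Lemma~\ref{lem:double} for the resulting set $C$. The map $r$ lifts to
$\widetilde r:\tW\to\widetilde X^\circ$. Choose $\zeta\in C^\infty(W)$ equal
to $1$ near $C_+$ and to $0$ near $C_-$, and put
\[
 \omega_+=\zeta\,r^*\omega,\qquad
 \alpha_+=(p^*\zeta)\,\widetilde r^{\,*}\alpha.
\]
Then $d\alpha_+=p^*\omega_+$, the form $\alpha_+$ vanishes outside
$p^{-1}(C_+)$, and $\int_W\omega_+^k=\int_{X^\circ}\omega^k\neq0$.

For $s\in\mathbb R$, let $E_0$ and $E_1$ be the trivial line bundle on $\tW$
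with the connections $d$ and $d-2\pi\sqrt{-1}\,s\alpha_+$, respectively. They
coincide outside $p^{-1}(C_+)$, which gives \ref{S:exterior}. For a deck
transformation $\gamma$, the form $\gamma^*\alpha_+-\alpha_+$ is closed, so it
equals $df$ for a real function $f$. Multiplication by
$e^{2\pi\sqrt{-1}sf}$ is an isomorphism $E_1\to\gamma^*E_1$, which gives
\ref{S:periodic}. The curvature of $E_1$ is $-2\pi\sqrt{-1}\,s\,p^*\omega_+$,
and $W$ is compact. Hence Theorem~\ref{thm:vanishing} applies whenever $|s|$
is small, and
\[
 \int_W\Ahat(TW)\bigl(e^{s\omega_+}-1\bigr)=0
\]
for all such $s$. But the left side is a polynomial in $s$ whose coefficient
of $s^k$ is $\frac1{k!}\int_W\omega_+^k\neq0$. This contradiction finishes
the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:phases}
The following example shows why we average over $\Omega$. Let
$W=\mathbb R^2/\mathbb Z^2$, and let $C$ be the annulus
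$\frac14\leq x\leq\frac34$. Take $\alpha_+=-y\,b(x)\,dx$, where $b$ is
periodic, is supported over $C$, and has mean $1$. For the two line bundles
above, $O$ is a union of strips indexed by $j\in\mathbb Z$, and
$\Omega=U(1)^{\mathbb Z}$. The translation $y\mapsto y+1$ multiplies the
$j$th coordinate by $\lambda e^{-2\pi\sqrt{-1}sj}$, where only the constant
$\lambda$ depends on the chosen lifts. If $s\notin\mathbb Z$, this map has no
fixed point, so no exterior isomorphism is equivariant. It still preserves
Haar measure.
\end{remark}

\appendix

\section{The closed comparison manifold}\label{app:double}

\begin{lemma}\label{lem:double}
Let $X$ have spin universal cover and a complete metric $g$ with
$\Sc\geq12$. There is an index $i$ such that
$\{\dist(\cdot,X_i^\circ)\leq3\}\subset X^\circ$. For this $i$ and any compact
$C\subset\{\dist(\cdot,X_i^\circ)\leq1\}$, there are a closed oriented
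Riemannian $n$-manifold $W$ and a smooth map $r:W\to X^\circ$ with
$|dr|\leq1$ such that:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.8em]
\item the universal cover of $W$ is spin;
\item $r^{-1}(C)$ is a disjoint union of compact sets $C_+$ and $C_-$, and
$r$ restricts to an orientation-preserving isometry from a neighborhood of
$C_+$ onto a neighborhood of $C$, taking $C_+$ onto $C$;
\item $\Sc_W\geq12$ on $\{\dist(\cdot,C_+)\leq2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By completeness, the closed $3$-neighborhood of the compact set
$X\setminus X^\circ$ is compact. Choose $i$ so that $X_i^\circ$ misses it.
The closed $2$-neighborhood of $C$ is then a compact subset of $X^\circ$.
Take $f\in C_c^\infty(X^\circ;[0,1])$ equal to $1$ on an open set $U$
containing this neighborhood, and let $\tau\in(0,1)$ be a regular value of
$f$. Define
\[
 W=\{(t,x)\in\mathbb R\times X^\circ: f(x)-t^2=\tau\},\qquad r(t,x)=x.
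\]
This is a compact regular level set; it is the double of $\{f\geq\tau\}$.
Give it the metric induced by $dt^2+g$, so that $|dr|\leq1$. Orient it as the
boundary of $\{f(x)-t^2\geq\tau\}$.

The normal bundle of $W$ is trivial, so $w_2(TW)=r^*w_2(TX)$. The composite
$\tW\to W\to X$ factors through the universal cover of $X$, on which $w_2$
vanishes. This proves~(i).

The set $r^{-1}(U)$ consists of the two sheets
$U_\pm=\{\pm\sqrt{1-\tau}\}\times U$, and $r:U_+\to U$ is an
orientation-preserving isometry. So (ii) holds with
$C_\pm=U_\pm\cap r^{-1}(C)$. A path in $W$ of length at most $2$ starting in
$C_+$ projects into the closed $2$-neighborhood of $C$, and hence stays in
$U_+$. This proves~(iii).
\end{proof}

\end{document}
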